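\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oprod}{\mathop{\overrightarrow{\prod}}}
\newenvironment{stm}[1]{{\bf #1.}\ \em}{}
\numberwithin{equation}{section}
\begin{document}
\title[Macdonald functions of affine generalized root systems]{On the Macdonald functions of affine generalized root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textsc{Abstract}\end{center}
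We extend Macdonald's theory to affine generalized root systems (AGRS) with isotropic roots. A Macdonald function is defined by a rank one condition on each wall. We prove that it exists exactly for the real root systems of symmetrizable affine Kac-Moody superalgebras, twisted and exceptional ones included, and for two further members of Shaviv's classification, which come from $psl(2|2)$ and $psl(3|3)$. It is unique up to a factor depending on the null root, and it is given by one explicit product in all types. We prove its duality, an evaluation formula and a Cherednik-Macdonald-Mehta identity.

\tableofcontents

\section{Introduction}

I.G. Macdonald introduced affine root systems in 1972 (see \cite{M1}), and later attached orthogonal polynomials to finite root systems (see \cite{M2}). In the 1990s I. Cherednik proved their duality, their evaluation formula and a Gaussian integral identity (see \cite{C1}, \cite{C2}). Behind the polynomials stands a function $\Psi(\xi,\lambda)$ of two continuous variables, the Harish-Chandra series of the Macdonald operators. It is symmetric in its variables (see \cite{NS}, \cite{St}), and we call it the Macdonald function.

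Two extensions of this theory have been studied. In the first, begun by P. Etingof and A. Kirillov \cite{EK}, the finite root system is replaced by an affine one. In type $A^{(1)}_n$ J. Shiraishi \cite{Si} wrote down an explicit series and conjectured its duality (see also \cite{LNS}, \cite{DK}), and in type $A_1^{(1)}$ Sh. Shakirov \cite{Sk} proposed a Gaussian identity for it. In the second, due to A. Sergeev and A. Veselov \cite{SV1}, the root system is replaced by a generalized root system (GRS) in the sense of V. Serganova \cite{Se1}, with a deformed bilinear form. Difference operators and Gaussian integrals for the classical series appear in \cite{Ch}, \cite{SV2}, \cite{HLNR} and \cite{FHV}. We have not found in the literature a Macdonald function of an affine system with isotropic roots.

Such systems were classified by A. Shaviv \cite{Sh}. The infinite irreducible ones are the real root systems of affine Kac-Moody superalgebras, together with two exceptional families of quotients, $C(1,1)^\nu$ and $\tilde A(n,n)^{(1)}_\nu$. Which of them have a Macdonald function? The usual tools do not apply, since odd reflections are not linear maps and do not give a Hecke algebra.

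We define the function by its behaviour on walls. For one root $\alpha$ there is a difference operator $\bu_\alpha$ that sends exponentials to the classical rank one Macdonald function. A {\em Macdonald system} assigns an operator $\bU_C$ to each alcove $C$. For two alcoves separated by the wall of $\alpha$ we require $\bU_C=G\bu_\alpha$ and $\bU_{C'}=G\bu_{-\alpha}$, with one operator $G$ that preserves $\alpha$-invariant functions (Definition \ref{def}). Almost none of the exceptional quotients admits such a system, but two of them do.

\subsection{}\label{thm1}
\begin{stm}{Theorem}
Let $R$ be an infinite irreducible real AGRS containing an isotropic root. Then $R$ has a Macdonald system, for some deformation of its form, if and only if it is one of the following:
\par (1) the set of real roots of an indecomposable symmetrizable affine Kac-Moody superalgebra;
\par (2) the quotient $C(1,1)^{1/2}$ of the set of real roots of $gl(2|2)^{(1)}$;
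\par (3) the quotient $\tilde A(2,2)^{(1)}_0$ of the set of real roots of $gl(3|3)^{(1)}$.
\end{stm}

We call these systems {\em good}. Their Macdonald systems are explicit. In the notation of Section \ref{prelim}, $\Delta$ and $\oD$ are products of rank one weights over the positive roots, $\Omega=\oD/\Delta$, $g=z^\rho\Delta$ with $\rho$ as in Lemma \ref{rho}, and
$$U=\oprod_{m,n\geq1,\ \gcd(m,n)=1}\Omega(z_{(m,n)})$$
is a product in a quantum torus, ordered by increasing slope $n/m$.

\subsection{}\label{thm2}
\begin{stm}{Theorem}
Let $R$ be good, with a standard deformation. The operators $\bU=g(x)^{-1}U$, taken over all alcoves, form a Macdonald system. Any other one is obtained by multiplying on the left by a series in $x^\delta,y^\delta$. The function
$$\Psi(\xi,\lambda)=q^{\ip\xi\lambda}\,\frac{U(\xi,\lambda)}{g(\xi)g(\lambda)}$$
has the following properties.
\par (1) {\em Duality.} It converges absolutely if $\xi,\lambda\in V^+$ and $\xi+\lambda$ is deep enough in $V^+$, and $\Psi(\xi,\lambda)=\Psi(\lambda,\xi)$.
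\par (2) {\em Cherednik-Macdonald-Mehta identity.} For such $\xi,\lambda$, with $\zeta=\xi+\lambda+i\eta$,
$$\int_{E/\R\delta}\Psi(\xi,\zeta)\Psi(\zeta,\lambda)\,\Delta(\zeta)\oD(\zeta)\,q^{2\ip\rho\zeta-\ip\zeta\zeta/2}\,d\eta=q^{(\ip\xi\xi+\ip\lambda\lambda)/2}\,\Psi(\xi,\lambda),$$
where $d\eta$ is normalized by $\int q^{\ip\eta\eta/2}d\eta=1$.
\par (3) {\em Macdonald operators.} For theta series $f$, the operators $M_f=\bU f(y)\bU^{-1}$ commute, and formally $M_f\Psi=f(\lambda)\Psi$. On the two sides of the wall of any root $\alpha$, isotropic or not, $M_f$ is the expansion of the same element of $\hat\cA_\alpha$. The operator $\bT=\bU\gamma\bU^{-1}$, with eigenvalue $q^{\ip\lambda\lambda/2}$, preserves the space of theta series, and its action there does not depend on the alcove.
\par (4) {\em Evaluation.} The coefficient of each $x^\mu$ in $U$ is a rational function of $y$, regular on $V^+$. If $\rho\in V^+$, then
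$$U(\xi,\rho)=N(x^\delta)\,\Delta(\xi)$$
as formal series in $x$, for a power series $N$ in one variable with $N(0)=1$.
\end{stm}

Products ordered by slope are borrowed from the wall-crossing theory of Kontsevich and Soibelman \cite{KS}. In rank one, an $SL_2(\Z)$-symmetric family of functions on all rational rays appears in Bousseau's work on skein algebras \cite{Bo}, and the recursion in Section \ref{rankone} is a form of the product-to-sum rule of \cite{FG}. The invariance condition for isotropic roots comes from \cite{Ch} and \cite{SV2}. The operator $\bT$ is modelled on \cite{LNS}, and the shifted contour in (2) on \cite{CE}.

\subsection{Contents of this paper}
Section \ref{prelim} gives the definitions. Section \ref{weight} decides for which $R$ the weight $\Delta$ is compatible with all walls; the classification takes place there. Section \ref{rankone} treats a single root. Section \ref{wall} reduces the general case to a single root and proves Theorem \ref{thm1}. Section \ref{props} completes the proof of Theorem \ref{thm2}. Section \ref{further} contains examples and says what is left open.

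\section{Preliminaries}\label{prelim}

\subsection{The root systems}\label{list}
An AGRS $R$ spans a complex space with a symmetric form $(-,-)$ whose kernel is a line $\C\delta$. Its image $cl(R)$ modulo $\delta$ is finite. A non-isotropic root $\alpha$ defines a reflection $s_\alpha$ of $R$, with the usual integrality. If $\beta$ is isotropic and $(\beta,\alpha)\ne0$, then exactly one of $\alpha\pm\beta$ is a root. See \cite{Sh} for the full axioms.

Throughout, $R$ is infinite, irreducible and contains an isotropic root. By \cite[Theorem 1.1]{Sh} it is of one of three types.

(K) The real roots of an indecomposable symmetrizable affine Kac-Moody superalgebra other than $gl(n|n)^{(1)}$. Then $cl(R)$ is $D(2,1;a)$, $G(3)$, $F(4)$, or is {\em classical}. In the last case it lies in $\{\pm e_i,\pm2e_i,\pm e_i\pm e_j\}$ for orthogonal vectors $e_i$ with $(e_i,e_i)=\pm1$.

(C) $C(1,1)^\nu$, with $\nu$ rational and $0<\nu<1$. Up to sign the roots are
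$$2\eps+\Z\delta,\quad 2\eps'+(\nu+\Z)\delta,\quad \eps+\eps'+(\{0,\nu\}+\Z)\delta,\quad \eps-\eps'+(\{0,-\nu\}+\Z)\delta,$$
and those of the last two kinds are isotropic.

(A) $\tilde A(n,n)^{(1)}_\nu$, with $n\geq2$ and $\nu\in\C/\Z$. The roots are the translates by $\Z\delta$ of $e_i-e_j$, $e'_i-e'_j$ ($i\ne j$) and the isotropic $\pm(e_i-e'_j)$. Here $1\le i,j\le n+1$, and the only relation is $\sum_i(e_i-e_i')+\nu\delta=0$.

We assume that $R$ is {\em real}, meaning that its real span $E$ is a real form of the ambient space, and we take $\delta\in E$. This excludes only type (A) with $\nu\notin\R$.

A root $\alpha$ is {\em doubled} if $2\alpha\in R$, and {\em ordinary} if neither $2\alpha$ nor $\alpha/2$ is in $R$. Isotropic roots are ordinary. Roots of these two kinds are {\em indivisible}. Let $W$ be the group generated by the $s_\alpha$.

\subsection{Alcoves}\label{alc}
The hyperplanes $h(\alpha)=0$ cut the affine space $\{h\in E^*:h(\delta)=1\}$ into {\em alcoves}. For an alcove $C$, let $R_C$ be the set of indivisible roots positive on $C$, and $Q_C$ the monoid it generates. The roots in $R_C$ that define walls of $C$ are {\em simple}. If $C'$ is the neighbour of $C$ across the wall of $\alpha$, then $R_{C'}=(R_C\setminus\{\alpha\})\cup\{-\alpha\}$. An affine function that is nowhere negative is constant, so
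\begin{equation}\label{null}
\bigcap_C Q_C\subset\R_{\geq0}\,\delta.
\end{equation}

\subsection{Deformations}
A {\em deformation} of $R$ is a $W$-invariant positive semidefinite form $\ip{-}{-}$ on $E$, with kernel $\R\delta$, for which all isotropic roots have the same square length $P$. The word isotropic always refers to the original form.

In type (K) with $cl(R)$ classical, a deformation is {\em standard} if the $e_i$ are orthogonal and $\ip{e_i}{e_i}$ depends only on the sign of $(e_i,e_i)$. In the other cases every deformation is called standard. There the isotropic vectors of $cl(R)$ form one $W$-orbit up to sign, so any $W$-invariant scalar product on $E/\R\delta$ will do. Standard deformations depend on two positive parameters, or three for $D(2,1;a)$.

Extend the form to a non-degenerate one on $V=E\oplus\R$. Fix $0<q<1$ and put
$$p=q^P,\qquad \kappa_\alpha=q^{\ip\alpha\alpha/2},\qquad \rho_\alpha=\Bigl(\frac{P}{\ip\alpha\alpha}-\frac12\Bigr)\alpha.$$
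Given $C$, let $V^+$ be the set of $\xi\in V\otimes\C$ with $\operatorname{Re}\ip\alpha\xi>0$ for all simple $\alpha$. A point is {\em deep} in $V^+$ if all these numbers are large.

\subsection{Weights}
Write $(t;\kappa)=\prod_{j\geq0}(1-\kappa^jt)$ and $\kappa=\kappa_\alpha$. For an ordinary root put
$$\Delta_\alpha(t)=\frac{(pt;\kappa)}{(\kappa t;\kappa)},\qquad \oD_\alpha(t)=\frac{(t;\kappa)}{(\kappa t/p;\kappa)}.$$
For an isotropic root this gives $\Delta_\alpha(t)=(1-p^{1/2}t)^{-1}$. For a doubled root put
$$\Delta_\alpha(t)=\frac{\prod_{i=1}^4(\kappa^2t/a_i;\kappa^2)}{(\kappa^2t^2;\kappa^2)},\qquad \oD_\alpha(t)=\frac{(t^2;\kappa^2)}{\prod_{i=1}^4(a_it;\kappa^2)},$$
$$(a_1,a_2,a_3,a_4)=(\kappa/p,\ p^{-1/2},\ -\kappa^2p^{-1/2},\ -\kappa).$$
The Taylor coefficients are rational in $\kappa$ and $p^{1/2}$. Replacing $\kappa$ by $\kappa^{-1}$ in the coefficients of $(t;\kappa)$ gives $1/(\kappa t;\kappa)$. Hence $q\mapsto q^{-1}$ takes $\Delta_\alpha$ to $\oD_\alpha$. Put $\Omega_\alpha=\oD_\alpha/\Delta_\alpha$.

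Let $\cS_C$ be the ring of formal sums $\sum_{a\in V}c_az^a$ supported in finitely many translates of $Q_C$. Define $\Delta_C=\prod_{\alpha\in R_C}\Delta_\alpha(z^\alpha)\in\cS_C$, and likewise $\oD_C$ and $\Omega_C$. We drop the index $C$ when it is fixed. For a simple root $\alpha$, we write $\Delta^\alpha,\oD^\alpha,\Omega^\alpha$ for the products with the factor of $\alpha$ omitted. They are the same for the two alcoves adjacent to the wall. We write $f(\xi)$ for the value of a series $f$ at $z^a=q^{\ip a\xi}$.

\subsection{Invariants}
Put $\omega=\alpha/2$ if $\alpha$ is ordinary, and $\omega=\alpha$ if it is doubled. We define an algebra $\cP_\alpha=\cP_{-\alpha}$ of finite sums $\sum c_az^a$.

If $\alpha$ is not isotropic, it consists of the $s_\alpha$-invariant sums with exponents in $\alpha^\perp+\Z\omega$. This set contains all roots. If $\alpha$ is isotropic, it consists of the sums with $f^+=f^-$, where $f^\pm$ is the image of $f$ in the group algebra of $V/\Z\alpha$ under $z^a\mapsto q^{\pm\ip a\alpha/2}z^{a+\Z\alpha}$.

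In both cases $\cP_\alpha$ is graded by $V/\Z\alpha$, and $z^a\in\cP_\alpha$ if and only if $\ip a\alpha=0$. A series is {\em $\alpha$-invariant} if its part in each coset of $\Z\alpha$ lies in $\cP_\alpha$. A {\em theta series} is a formal sum that lies in every $\cS_C$ and is $\alpha$-invariant for every indivisible $\alpha$.

\subsection{Operators}
The quantum torus is spanned by the $x^ay^b$ with $a,b\in V$, where $y^bx^a=q^{\ip ab}x^ay^b$. It acts on functions of $\xi$: the element $x^a$ is multiplication by $q^{\ip a\xi}$, and $y^b$ is the shift by $b$. For $v=(m,n)\in\Z^2$ put
$$z_v^a=q^{mn\ip aa/2}x^{ma}y^{na}.$$
Then $z_v^az_v^b=z_v^{a+b}$, so we may substitute $z_v$ for $z$ in a series. The group $SL_2(\Z)$ acts by automorphisms, $\theta(z^a_v)=z^a_{\theta v}$. We use $\sigma(m,n)=(m+n,n)$ and $\sigma'(m,n)=(m,m+n)$. The automorphism $\sigma'$ is conjugation by the operator $\gamma:x^\lambda\mapsto q^{\ip\lambda\lambda/2}x^\lambda$. There is also an anti-automorphism $\phi(x^ay^b)=x^by^a$.

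We allow infinite sums supported in finitely many translates of $Q_C\times Q_C$. If $S=\sum c_{ab}x^ay^b$, we put $S(\xi,\lambda)=\sum c_{ab}q^{\ip a\xi+\ip b\lambda}$, so that formally $S\,q^{\ip\xi\lambda}=S(\xi,\lambda)q^{\ip\xi\lambda}$.

Let $F$ be a series supported in $Q_C$ with constant term $1$. Its {\em slope product} is $S=\oprod_vF(z_v)$, over coprime pairs of positive integers, with the slope increasing from left to right. The maps $\sigma$ and $\sigma'$ identify the set of all such pairs with those of slope $<1$ and $>1$, preserving the order. So
\begin{equation}\label{rec}
S=\sigma(S)\,F(z_{(1,1)})\,\sigma'(S),\qquad \phi(S)=S.
\end{equation}
The first equation determines $S$ among the series $1+\sum_{a,b\in Q_C\setminus0}c_{ab}x^ay^b$, because $\sigma$ and $\sigma'$ raise the degree $h(a+b)$, $h\in C$, of each such monomial.

Let $U_C$ be the slope product of $\Omega_C$, and $u_\alpha$ that of $\Omega_\alpha(z^\alpha)$. Put
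$$g_\alpha=z^{\rho_\alpha}\Delta_\alpha(z^\alpha),\qquad \bu_\alpha=g_\alpha(x)^{-1}u_\alpha.$$
Lemma \ref{bisp} shows that $\bu_\alpha x^\lambda$ is the classical Harish-Chandra series of rank one.

Let $\cA_\alpha$ be the algebra of those finite sums of operators $x^ar(x^\alpha)y^b$, with $r$ rational, that map $\cP_\alpha$ to itself. Here $\cP_\alpha$ is viewed as a space of functions of $x$. Such a term has {\em bidegree} $(a,b)\in(V/\Z\alpha)^2$. Let $C,C'$ be neighbours across the wall of $\alpha$. Then $Q_C$ and $Q_{C'}$ have the same image $\bar Q$ in $V/\Z\alpha$. Let $\hat\cA_\alpha$ consist of the formal sums of homogeneous elements of $\cA_\alpha$, with bidegrees in finitely many translates of $\bar Q\times\bar Q$. A point $h$ in the interior of the common facet takes only finitely many elements of $\bar Q$ below any bound, so this is an algebra. Each element has an expansion in powers of $x^\alpha$ and one in powers of $x^{-\alpha}$. Both expansions are injective and multiplicative.

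\subsection{}\label{def}
{\bf Definition.} A {\em Macdonald system} is a family of operators
$$\bU_C=x^{-\rho_C}\sum_{a,b\in Q_C}c_{ab}^C\,x^ay^b,\qquad c^C_{00}=1,\quad\rho_C\in V,$$
indexed by the alcoves, with the following property. If $C'$ is the neighbour of $C$ across the wall of a simple root $\alpha$, then $\rho_C-\rho_{C'}=2\rho_\alpha$, and $\bU_C\bu_\alpha^{-1}$ and $\bU_{C'}\bu_{-\alpha}^{-1}$ are the two expansions of one element of $\hat\cA_\alpha$.

\section{Step i: The weight}\label{weight}

\subsection{}\label{planes}
\begin{stm}{Lemma}
Let $R$ be good, with a standard deformation, and let $\beta$ be isotropic. Take a plane in $E$ containing $\beta$, and one of the two open half-planes bounded by $\R\beta$. After replacing $\beta$ by $-\beta$ if necessary, the indivisible roots in the half-plane are:
\par (a) roots $\alpha$ with $\ip\alpha\beta=0$; or
\par (b) an ordinary root $\alpha$ and the isotropic root $\alpha+\beta$; or
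\par (c) an ordinary root $\eps$, a doubled root $\eps'$ and the isotropic root $\eps+\eps'$, where $\beta=\eps-\eps'$ and $\ip\eps{\eps'}=0$; or
\par (d) the roots $\pm\beta+jd\delta$, $j\geq1$, for some real $d\neq0$.
\end{stm}
\begin{proof}
Suppose that the plane contains $\delta$. The roots congruent to $\beta$ modulo $\delta$ form an arithmetic progression. This is \cite[Proposition 5.6]{Sh} if $cl(R)\not\cong C(1,1)$, and is clear for $C(1,1)^{1/2}$. So we get (d). Now assume that the plane does not contain $\delta$.

If it contains a root $\alpha$ with $(\alpha,\beta)\ne0$, then $(-,-)$ is non-degenerate on it. Its roots form an irreducible GRS of rank two with an isotropic root. By \cite{Se1} this is $A(0,1)$ or $B(1,1)$, which gives (b) or (c). In (c) we have $\ip\eps{\eps'}=0$ because $s_\eps$ fixes $\eps'$.

Otherwise every root $\alpha\ne\pm\beta$ in the plane has $(\alpha,\beta)=0$. If $\alpha$ is not isotropic, then $s_\alpha\beta=\beta$, so $\ip\alpha\beta=0$. Suppose that $\alpha$ is isotropic. In $D(2,1;a)$, $G(3)$, $F(4)$ and $C(1,1)$ orthogonal isotropic roots are proportional, so these do not occur as $cl(R)$. If $cl(R)$ is classical, $\alpha$ and $\beta$ involve disjoint pairs of the $e_i$, so $\ip\alpha\beta=0$. In $\tilde A(2,2)_0^{(1)}$ we may assume that $\beta$ and $\pm\alpha$ are $e_1-e_1'$ and $e_2-e_2'$ modulo $\Z\delta$. Their sum is $e_3'-e_3$ modulo $\Z\delta$, which is a root. The plane then contains exactly six roots, all isotropic, and we get (b).
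\end{proof}

Call a deformation {\em balanced} if $\Delta^\alpha$ is $\alpha$-invariant for every alcove and every simple root $\alpha$.

\subsection{}\label{bal}
\begin{stm}{Proposition}
A standard deformation of a good system is balanced, and then the series $\Omega^\alpha$ are $\alpha$-invariant too. A system that is not good has no balanced deformation.
\end{stm}
\begin{proof}
The part of $\Delta^\alpha$ in each coset of $\Z\alpha$ is a finite sum. If $\alpha$ is not isotropic, $s_\alpha$ permutes $R_C\setminus\{\alpha\}$, preserving lengths and kinds of roots. So $\Delta^\alpha$ is invariant.

Let $\beta$ be simple and isotropic. Group the factors of $\Delta^\beta$ according to the planes through $\beta$. In each plane the roots of $R_C\setminus\{\beta\}$ are the indivisible roots of one half-plane. Denote the product of their weights by $F$. For different planes the series $\log F$ are supported in disjoint sets of cosets of $\Z\beta$. Hence $\Delta^\beta$ is invariant if and only if $F^+=F^-$ for each plane. We check the cases of Lemma \ref{planes}. Case (a) is clear. In case (d), changing the sign exchanges the factors of $\beta+jd\delta$ and $-\beta+jd\delta$.

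In case (b), $\beta$ and $\alpha+\beta$ have equal length, so $\ip\alpha\beta=-\ip\alpha\alpha/2$. Let $t$ be the class of $z^\alpha$ and $\kappa=\kappa_\alpha$. Then
$$\frac{F^+}{F^-}=\frac{\Delta_\alpha(\kappa^{-1/2}t)}{\Delta_\alpha(\kappa^{1/2}t)}\cdot\frac{\Delta_\beta((p/\kappa)^{1/2}t)}{\Delta_\beta((\kappa/p)^{1/2}t)}=\frac{1-p\kappa^{-1/2}t}{1-\kappa^{1/2}t}\cdot\frac{1-\kappa^{1/2}t}{1-p\kappa^{-1/2}t}=1.$$

In case (c), put $\kappa=\kappa_\eps$ and $\kappa'=\kappa_{\eps'}$, so that $\kappa\kappa'=p^{1/2}$. Let $t$ be the common class of $z^\eps$ and $z^{\eps'}$. With $H=(1-pt)(1-pt/\kappa)(1+\kappa t)/(1-t)$, the definitions give
$$\frac{\Delta_\eps(t/\kappa)}{\Delta_\eps(\kappa t)}=\frac{H}{1-\kappa^2t^2},\qquad \frac{\Delta_{\eps'}(t/\kappa')}{\Delta_{\eps'}(\kappa't)}=\frac{H}{1-\kappa'^2t^2}.$$
So these two roots contribute $(1-\kappa^2t^2)/(1-\kappa'^2t^2)$ to $F^+/F^-$. The root $\eps+\eps'$ contributes $\Delta_\beta(\kappa t^2/\kappa')/\Delta_\beta(\kappa't^2/\kappa)$, which is the inverse.

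Thus the deformation is balanced. The identities just proved hold for all $q$, and their coefficients are meromorphic in $\log q$. Substituting $q^{-1}$ for $q$ shows that $\oD^\alpha$ is invariant. Hence so is $\Omega^\alpha$.

Now let $R$ be not good, with any deformation. Every isotropic root is simple for some alcove, so it is enough to find one plane with $F^+\neq F^-$.

In type (C) we have $\nu\neq1/2$. Take the plane of $\beta=\eps+\eps'$ and $\delta$. The lowest non-constant part of $F$ comes from a single root, $\beta+\nu\delta$ or $-\beta+(1-\nu)\delta$. This monomial is not invariant.

In type (A) put $\beta_i=e_i-e_i'$. These $n+1$ roots sum to zero modulo $\delta$, and $W$ permutes them arbitrarily. So $\ip{\beta_1}{\beta_2}=-P/n\ne0$. The plane of $\beta_1$ and $\beta_2$ contains a further root only if $n=2$ and $\nu\in\Z$. In all other cases $F=\Delta_{\beta_2}(z^{\pm\beta_2})$, which is not $\beta_1$-invariant.
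\end{proof}

\subsection{}\label{rho}
\begin{stm}{Lemma}
Let $R$ be good, with a standard deformation. There are vectors $\rho_C\in V$ such that for every simple root $\alpha$ of $C$, with neighbouring alcove $C'$,
$$\ip{\rho_C}\alpha=\ip{\rho_\alpha}\alpha=P-\tfrac12\ip\alpha\alpha,\qquad \rho_{C'}=\rho_C-2\rho_\alpha.$$
\end{stm}
\begin{proof}
We first describe the alcoves. In type (K) a base defines a simplicial alcove. Its even and odd reflections are again bases (see \cite{Se2}) and define the neighbouring alcoves. So all alcoves are simplices. The system $\tilde A(2,2)_0^{(1)}$ is obtained from $E_6^{(1)}$ by projecting along one factor of $A_2^3\subset E_6$. Its alcoves are faces of alcoves of $E_6^{(1)}$, hence simplices. In $C(1,1)^{1/2}$ the isotropic roots cut the plane into parallelograms, and the other roots cut half of these into four triangles. The simple roots of an uncut parallelogram are isotropic and satisfy $\beta_1+\beta_3=\beta_2+\beta_4$.

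Choose a simplicial alcove $C_0$ and solve the first equation for it. Put $\rho_C=\rho_{C_0}-2\sum\rho_\alpha$, summed over $R_{C_0}\setminus R_C$. This gives the second equation. It remains to pass the first one from $C$ to $C'$. If $\alpha$ is not isotropic, apply $s_\alpha$, which takes $\rho_C$ to $\rho_{C'}$.

Let $\alpha=\beta$ be isotropic, so $\rho_{C'}=\rho_C-\beta$. The equation holds for $-\beta$. Let $\mu'$ be a simple root of $C'$ whose facet meets that of $\beta$ in codimension two. Let $\mu\ne\beta$ be the simple root of $C$ vanishing on the same face. By Lemma \ref{planes}, either $\mu'=\mu$ is orthogonal to $\beta$, and the equation is clear, or $\mu'=\mu+\beta$. In the second case
$$\ip{\rho_C-\beta}{\mu+\beta}=P-\tfrac12\ip\mu\mu-\ip\mu\beta-\tfrac12P=P-\tfrac12\ip{\mu'}{\mu'}.$$
This covers all simple roots of $C'$, except the fourth one of a parallelogram. That one follows from $\beta_1+\beta_3=\beta_2+\beta_4$.
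\end{proof}

\section{Step ii: A single root}\label{rankone}

\subsection{Notation}
Fix an indivisible root $\alpha$. In this section we omit it from $\kappa,\Omega,g,u,\bu$, and write $x=x^\alpha$, $y=y^\alpha$, $z=z^\alpha_{(1,1)}$ in the arguments of functions of one variable. Put $\tau=p/\kappa$ and $Y=y^\omega$. Then $Yx=rxY$, where $r=\kappa$ for an ordinary root and $r=\kappa^2$ for a doubled one. Put $X=z^\omega+z^{-\omega}\in\cP_\alpha$, $X_x=x^\omega+x^{-\omega}$ and $X_y=Y+Y^{-1}$. Define
$$A(x)=\tau^{1/2}\,\frac{1-x/\tau}{1-x},\qquad b(x)=0$$
for an ordinary root, and
$$A(x)=\frac{\tau\prod_i(1-a_ix)}{(1-x^2)(1-\kappa^2x^2)},\qquad b(x)=\tau+\tau^{-1}-A(x)-A(1/x)$$
for a doubled root. The operator
$$\bD=A(x)Y+b(x)+A(1/x)Y^{-1}$$
is the Macdonald operator of type $A_1$, respectively the Askey-Wilson operator. It does not change when $\alpha$ is replaced by $-\alpha$.

Put $c(x)=A(x)A(1/(rx))$. The definitions give $(Y^{-1}g)/g=A(1/x)$ and $\Omega(rx)/\Omega(x)=c(x)$. So $D=g\bD g^{-1}$ and $D^\vee=\phi(D)$ are
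\begin{align*}
D&=Y^{-1}+b(x)+c(x)Y=Y^{-1}+b(x)+\Omega(x)^{-1}Y\Omega(x),\\
D^\vee&=x^{-\omega}+b(y)+x^\omega c(y)=x^{-\omega}+b(y)+\Omega(y)x^\omega\Omega(y)^{-1}.
\end{align*}

Let $k=q^{\ip\omega\omega/2}$ and $\{F,G\}_\pm=(k^{\pm1}GF-k^{\mp1}FG)/(k^{\pm2}-k^{\mp2})$. We claim that for a constant $e$,
\begin{equation}\label{comm}
\sigma^{\pm1}(D)=\{X_x,D\}_\pm-e.
\end{equation}
A direct computation gives $\{X_x,Y\}_\pm=\sigma^{\pm1}(Y)$, and the same for $Y^{-1}$. This settles the ordinary case. In the doubled case $\{X_x,b\}_\pm=X_xb/(\kappa+\kappa^{-1})$. The function $b$ is invariant under $x\mapsto1/x$ and vanishes at $0$. It has no poles at $\pm1$, by the symmetry, and none at $-\kappa^{\pm1}$, since $a_4=-\kappa$. So $(X_x-\kappa-\kappa^{-1})b$ is constant, which proves \eqref{comm}.

We need two classical facts (see \cite[Chapter 6]{M2} and \cite[14.1, 14.10.1]{KLS}). Regard $P$ for a moment as a generic parameter, and let $P_n=x^{-n\omega}+\dots\in\C[X_x]$ be the monic Rogers, respectively Askey-Wilson, polynomials. With $\lambda_n=\rho_\alpha-n\omega$ and $y_n=q^{\ip\alpha{\lambda_n}}=\tau r^{-n}$,
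\begin{equation}\label{classical}
\bD P_n=X(\lambda_n)P_n,\qquad X_xP_n=P_{n+1}+b(y_n)P_n+c(y_n)P_{n-1}.
\end{equation}
In the Askey-Wilson case the recurrence has this form because $a_1a_2a_3a_4=\kappa^2a_1^2$. The coefficients $A_n$ and $C_n$ of \cite[14.1]{KLS} are then $A(1/y_n)$ and $A(y_n)$.

\subsection{}\label{bisp}
\begin{stm}{Lemma}
One has $Du=uX_y$. Moreover $u=\sum_{j\geq0}x^jc_j(y)$ with rational $c_j$, and $P_n=\bu x^{\lambda_n}$ for generic $P$.
\end{stm}
\begin{proof}
Solve $Du'=u'X_y$ in the form $u'=\sum x^jc_j(y)$ with $c_0=1$. The equation expresses $(r^{-j}-1)(1-r^jY^2)c_j$ as a combination of the earlier $c_i$ with coefficients in $y\C[y]$. So the solution is unique, the $c_j$ are rational, and $u'\in1+xy\,\C[[x,y]]$.

For generic $P$, the first equation in \eqref{classical} gives $P_n=g^{-1}u'x^{\lambda_n}$. The second then says that $X_xu'$ and $u'D^\vee$ agree at the infinitely many values $y=y_n$. Hence $X_xu'=u'D^\vee$. By continuity this holds for all $P$.

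Put $w=\sigma(u')\Omega(z)\sigma'(u')$. We conjugate $X_x$ by the three factors in turn. First, $\sigma(u')^{-1}X_x\sigma(u')=\sigma(D^\vee)$. Next,
$$\Omega(z)^{-1}\sigma(D^\vee)\Omega(z)=\Omega(z)^{-1}x^{-\omega}\Omega(z)+b(z)+x^\omega=\sigma'\sigma^{-1}(D).$$
Finally, by \eqref{comm} and its image under $\phi$,
$$u'^{-1}\sigma^{-1}(D)u'=\{D^\vee,X_y\}_--e=\sigma'^{-1}(D^\vee).$$
Together these give $w^{-1}X_xw=D^\vee$. So $wu'^{-1}$ commutes with $X_x$, and therefore does not involve $y$. It equals $1$ modulo $y$, so $w=u'$. Thus $u'$ satisfies the recursion \eqref{rec}, and $u'=u$.
\end{proof}

\subsection{}\label{gens}
\begin{stm}{Lemma}
The algebra $\cP_\alpha$ is generated by the $z^a$ with $a\perp\alpha$, together with elements $f$ that have the following properties:
\par (1) $\bu_\alpha f(y)\bu_\alpha^{-1}$ and $\bu_{-\alpha}f(y)\bu_{-\alpha}^{-1}$ are the two expansions of an operator $\bD_f\in\cA_\alpha$;
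\par (2) $\sigma(\bD_f)=L_f(f(x),\bD_f)$ for a non-commutative polynomial $L_f$.
\end{stm}
\begin{proof}
If $\alpha$ is not isotropic, take $f=X$ and $\bD_f=\bD$, and use \eqref{comm}.

Let $\alpha$ be isotropic. Put $[a]=q^{\ip a\alpha/2}-q^{-\ip a\alpha/2}$. A sum $\sum c_az^a$ supported in one coset of $\Z\alpha$ lies in $\cP_\alpha$ if and only if $\sum c_a[a]=0$. So $\cP_\alpha$ contains
$$f_\lambda=[\lambda+\omega]z^{\lambda-\omega}-[\lambda-\omega]z^{\lambda+\omega},\qquad\lambda\in V.$$
Let $\cP(\lambda)\subset\cP_\alpha$ be the subspace supported on $\{\lambda-\alpha,\lambda,\lambda+\alpha\}$. These two-dimensional spaces span $\cP_\alpha$ and vary continuously with $\lambda$. If $[\lambda]\ne0$, then $\cP(\lambda)$ is spanned by $f_{\lambda\pm\omega}$. Otherwise it is spanned by $z^\lambda$ and $z^\lambda f_0^2$. If $[\mu-\omega][\mu+\omega]=0$, then $f_\mu$ is a multiple of some $z^a$ with $a\perp\alpha$. So it is enough to treat $f=f_\mu$ when $a=\mu-\omega$ and $a'=\mu+\omega$ satisfy $[a][a']\ne0$.

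Expanding the definition shows that $f_\lambda(\xi)=f_\xi(\lambda)$. We claim that
\begin{equation}\label{odd}
\bD_ff_\lambda=f_\mu(\lambda)f_\lambda,\quad\text{where}\quad \bD_f=\frac{[a'][\xi+\omega]}{[\xi+\mu]}\,y^a-\frac{[a][\xi-\omega]}{[\xi+\mu]}\,y^{a'}.
\end{equation}
Fix a generic $\xi\in V$. As functions of $\lambda$, both sides lie in $\cP(\xi+\mu)$. Their two extreme coefficients agree, so they are equal.

The coefficients of $\bD_f$ are rational in $x^\alpha$. The operator maps $\cP(\lambda)$ to itself for generic $\lambda$, hence for all $\lambda$. So $\bD_f\in\cA_\alpha$. For $\mu=0$ we have $f=[\omega]X$ and $\bD_f=[\omega]\bD$. The uniqueness in the proof of Lemma \ref{bisp} then gives
\begin{equation}\label{oddu}
\bu x^\lambda=f_\lambda(x)/[\lambda+\omega]\quad\text{for generic }\lambda.
\end{equation}
Since $f_\lambda$ does not change when $\alpha$ is replaced by $-\alpha$, \eqref{odd} and \eqref{oddu} prove (1). Property (2) is the identity
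$$\bD_f\,f(x)-q^{\ip a{a'}}f(x)\,\bD_f=-q^{\ip a{a'}/2}[a][a']\,\sigma(\bD_f).$$
On the left, the terms in $x^ay^{a'}$ and $x^{a'}y^a$ cancel, and the other two give the right side.
\end{proof}

For a primitive vector $v=(m,n)$ with $m,n\geq0$, let $u_{<v}$ be the part of the product $u$ with slopes smaller than that of $v$. Thus $u_{<(1,0)}=1$ and $u_{<(0,1)}=u$. Put $\tilde f_v=u_{<v}f(z_v)u_{<v}^{-1}$.

\subsection{}\label{iota}
\begin{stm}{Proposition}
For each such $v$ there is a homomorphism $\iota_v:\cP_\alpha\to\cA_\alpha$, the same for $\alpha$ and $-\alpha$, such that $g(x)^{-1}\tilde f_v\,g(x)$ is the expansion of $\iota_v(f)$. It takes degree $a$ to bidegree $(ma,na)$.
\end{stm}
\begin{proof}
The statement about degrees is clear. Since expansions are injective and multiplicative, it is enough to treat generators. If $a\perp\alpha$, put $\iota_v(z^a)=z_v^a$. Let $f$ be as in Lemma \ref{gens}, and put $\iota_{(1,0)}(f)=f(x)$ and $\iota_{(0,1)}(f)=\bD_f$.

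Every other primitive vector is a sum $v+v'$ of two smaller ones with $\det(v,v')=1$. Let $\theta\in SL_2(\Z)$ take the standard basis to $v,v'$. Put $J=u_{<v}\Omega(z_v^\alpha)$, or $J=1$ if $v=(1,0)$. Then $u_{<v'}=J\,\theta(u)$ and $u_{<v+v'}=J\,\theta\sigma(u)$. With $D_f=uf(y)u^{-1}$, this gives
$$\tilde f_v=J\theta(f(x))J^{-1},\qquad\tilde f_{v'}=J\theta(D_f)J^{-1},\qquad \tilde f_{v+v'}=J\theta\sigma(D_f)J^{-1}.$$
By Lemma \ref{gens}(2), $\tilde f_{v+v'}=L_f(\tilde f_v,\tilde f_{v'})$. So we may define $\iota_{v+v'}(f)=L_f(\iota_v(f),\iota_{v'}(f))$, and this recursion is the same for $\alpha$ and $-\alpha$.
\end{proof}

Let $B_\alpha=\sigma(u)\Omega(z)$ be the part of $u$ with slopes at most $1$. The coefficient of each power of $x$ in $B_\alpha$ is a polynomial in $y$. So $\bt_\alpha=g^{-1}B_\alpha\gamma\,g$ acts on formal series in $x$.

\subsection{}\label{tlem}
\begin{stm}{Lemma}
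The operator $\bt_\alpha$ preserves $\cP_\alpha$ and its grading, and agrees there with $\bt_{-\alpha}$.
\end{stm}
\begin{proof}
By \eqref{rec}, $B_\alpha\gamma u=u\gamma$. So $\bu x^\lambda$, whenever it is defined, is an eigenvector of $\bt_\alpha$ with eigenvalue $q^{\ip\lambda\lambda/2}$.

If $\alpha$ is not isotropic and $P$ is generic, both $\bt_{\pm\alpha}$ are therefore diagonal in the basis $x^aP_n$, $a\perp\alpha$, with the same eigenvalues. So they preserve the span of $x^a,x^aX_x,\dots,x^aX_x^n$ and agree on it. By continuity this holds for all $P$.

If $\alpha$ is isotropic, then by \eqref{oddu} they preserve $\cP(\lambda)$ and agree on it for generic $\lambda$. By continuity this holds for all $\lambda$.
\end{proof}

\section{Step iii: Crossing a wall}\label{wall}

In this section $\alpha$ is a simple root of an alcove $C$, and $C'$ is the neighbour across its wall.

\subsection{Existence}\label{exist}
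Let $R$ be good, with a standard deformation. Take $\rho_C$ from Lemma \ref{rho}, and put $g_C=z^{\rho_C}\Delta_C$ and $\bU_C=g_C(x)^{-1}U_C$. Write $g_C=g^\alpha g_\alpha$, where $g^\alpha=z^{\rho_C-\rho_\alpha}\Delta^\alpha$. By \ref{bal} and \ref{rho}, the series $g^\alpha$, its inverse and $\Omega^\alpha$ are $\alpha$-invariant. They are the same for $(C,\alpha)$ and $(C',-\alpha)$.

Each factor of $U_C$ is $\Omega^\alpha(z_v)\Omega_\alpha(z_v^\alpha)$. Move all the factors $\Omega_\alpha$ to the right, keeping their order. Modulo terms of large degree the product is finite, so this is legitimate. We get
$$U_C=\Bigl(\oprod_v u_{<v}\,\Omega^\alpha(z_v)\,u_{<v}^{-1}\Bigr)u_\alpha.$$
Applying Proposition \ref{iota} to each homogeneous part of $\Omega^\alpha$ gives
\begin{equation}\label{G}
\bU_C=G\,\bu_\alpha,\qquad G=g^\alpha(x)^{-1}\oprod_v\iota_v(\Omega^\alpha).
\end{equation}
The part of $\Omega^\alpha$ of degree $0$ is $1$, and $\iota_{(m,n)}$ multiplies degrees by $m$ and $n$. So the product converges in $\hat\cA_\alpha$, and $G$ is invertible there. Every ingredient of $G$ is the same for $(C',-\alpha)$, so also $\bU_{C'}=G\bu_{-\alpha}$. Thus the $\bU_C$ form a Macdonald system.

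\subsection{Uniqueness}\label{uniq}
Let $\bU'_C$ be another system and put $K_C=\bU'_C\bU_C^{-1}$. Its leading term is $x^a$, where $a=\rho_C-\rho_C'$ does not depend on $C$. The series $K_C$ and $K_{C'}$ are expansions of one element $K\in\hat\cA_\alpha$, so the same powers $y^b$ occur in both. By \eqref{null}, only multiples $b$ of $\delta$ occur.

Each homogeneous part of $K$ is thus a function of $x$ times one power of $y^\delta$. Applying it to $1$ shows that this function lies in $\cP_\alpha$. It is a finite sum, so $K_C=K_{C'}$. By \eqref{null} again, the exponents of $x$ lie in $a+\R\delta$. Finally $z^a\in\cP_\alpha$ for all $\alpha$, so $a\in E^\perp=\R\delta$. Hence $K_C$ is a series in $x^\delta,y^\delta$ that does not depend on $C$.

\subsection{Proof of Theorem \ref{thm1}}
By \ref{exist} and Proposition \ref{bal}, it remains to show that a deformation with a Macdonald system is balanced.

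Let $\bU_C$ be any Macdonald system. Write its coefficient of $y^0$ as $x^{-\rho_C}F_C(x)^{-1}$. Let $G\in\hat\cA_\alpha$ be the element given by Definition \ref{def}. Its exponents of $y$ lie in $Q_C\cap Q_{C'}$, so the only one in $\Z\alpha$ is $0$. Hence the homogeneous parts of its coefficient of $y^0$ are multiplication operators in $\cA_\alpha$. This coefficient is therefore an $\alpha$-invariant series, equal to both
$$x^{\rho_\alpha-\rho_C}\,\Delta_\alpha(x^\alpha)/F_C\qquad\text{and}\qquad x^{\rho_\alpha-\rho_C}\,\Delta_\alpha(x^{-\alpha})/F_{C'}.$$
Comparing the two, its part in the leading coset is the monomial $x^{\rho_\alpha-\rho_C}$. So the series $F_C/\Delta_\alpha(x^\alpha)=F_{C'}/\Delta_\alpha(x^{-\alpha})$ is $\alpha$-invariant. Dividing by $\Delta^\alpha$ gives $F_C/\Delta_C=F_{C'}/\Delta_{C'}$. By \eqref{null} this ratio is a series in $x^\delta$, so it is $\alpha$-invariant. Hence $\Delta^\alpha$ is $\alpha$-invariant. \qed

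\section{Step iv: Proof of Theorem \ref{thm2}}\label{props}

Existence and uniqueness were proved in \ref{exist} and \ref{uniq}.

\subsection{Duality}
Take vectors $v_j=(m_j,n_j)$ of increasing slope, and $a_j\in Q_C$. Then
$$z_{v_1}^{a_1}\cdots z_{v_l}^{a_l}=q^{I}x^{\sum m_ja_j}y^{\sum n_ja_j},$$
where
$$I=\frac12\sum_jm_jn_j\ip{a_j}{a_j}+\sum_{i<j}n_im_j\ip{a_i}{a_j}=\frac12\int_0^\infty\Bigl\|\sum_{n_j/m_j>s}m_ja_j\Bigr\|^2ds.$$
The form is positive semidefinite on $E$, so $q^I\le1$. Let $\Omega_\alpha^*$ be obtained from $\Omega_\alpha$ by taking absolute values of the Taylor coefficients. Then $U(\xi,\lambda)$ is majorized by
$$\prod_{\alpha\in R_C}\ \prod_{m,n\geq1}\Omega^*_\alpha\bigl(q^{\operatorname{Re}\ip\alpha{m\xi+n\lambda}}\bigr).$$
There are only finitely many different functions $\Omega_\alpha^*$, each with a positive radius of convergence, and $R_C$ is a finite union of arithmetic progressions. So the product converges when $\xi,\lambda\in V^+$ and $\xi+\lambda$ is deep. The product $g$ converges and has no zeros on $V^+$. The symmetry of $\Psi$ is the equation $\phi(U)=U$. This proves (1).

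\subsection{The integral}
Write $U=\sum c_{ab}x^ay^b$ and $z=z_{(1,1)}$. Then $\sigma(U)=\sum c_{ab}x^az^b$ and $\sigma'(U)=\sum c_{ab}z^ay^b$. So the right side of \eqref{rec} is a sum of terms
$$x^az^\mu y^b=q^{\ip\mu\mu/2}x^{a+\mu}y^{\mu+b}.$$
For $\mu\in E$ we have $q^{\ip\mu\mu/2}=\int q^{i\ip\mu\eta+\ip\eta\eta/2}d\eta$. By absolute convergence we may integrate term by term, and we get
$$U(\xi,\lambda)=\int_{E/\R\delta}U(\xi,\zeta)\,\Omega(\zeta)\,U(\zeta,\lambda)\,q^{\ip\eta\eta/2}\,d\eta.$$
This is (2), because $g(\zeta)^2\Omega(\zeta)=q^{2\ip\rho\zeta}\Delta(\zeta)\oD(\zeta)$ and
$$\ip{\xi+\lambda}\zeta-\tfrac12\ip\zeta\zeta=\tfrac12\ip{\xi+\lambda}{\xi+\lambda}+\tfrac12\ip\eta\eta.$$

\subsection{The operators}
Commutativity and the eigenvalue equation follow from $M_f\bU=\bU f(y)$. By \eqref{G} and Proposition \ref{iota}, on both sides of a wall $M_f$ is the expansion of $G\,\iota_{(0,1)}(f)\,G^{-1}\in\hat\cA_\alpha$.

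Let $B$ be the part of $U$ with slopes at most $1$. By \eqref{rec}, $U\gamma=B\gamma U$, so $\bT=g^{-1}B\gamma\,g$. The coefficient of each $x^\mu$ in $B$ is a polynomial in $y$, so $\bT$ acts on $\cS_C$. The rearrangement of \ref{exist}, applied to $B$, gives
$$\bT=g^\alpha(x)^{-1}\Bigl(\oprod_{n\leq m}\iota_{(m,n)}(\Omega^\alpha)\Bigr)\bt_\alpha\,g^\alpha(x).$$
Since $n\le m$, the middle product has only finitely many terms of each degree in $x$. So it acts on $\alpha$-invariant series and preserves them. By Lemma \ref{tlem}, for a theta series $f$ the series $\bT f$ is $\alpha$-invariant, and it is the same for $C$ and $C'$. This holds at every wall, which proves (3).

\subsection{Evaluation}
Write $U=\sum x^\mu c_\mu(y)$. The equation $U=B\sigma'(U)$ expresses
$$\bigl(1-q^{\ip\mu\mu/2}y^\mu\bigr)c_\mu(y)$$
as a combination of the earlier $c_{\mu'}$ with polynomial coefficients. For $\mu\neq0$ the factor in brackets does not vanish on $V^+$. So $c_\mu$ is rational and regular there. For the same reason, if $\rho\in V^+$, then $Ux^\rho$ is the only eigenvector of $B\gamma$ supported in $\rho+Q_C$ with leading term $x^\rho$.

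Normalize $\delta$ so that $\Z R\cap\R\delta=\Z\delta$. The constant $1$ is a theta series. By (3), $\bT1$ is supported in every $Q_C$. By \eqref{null}, $\bT1=q^{\ip\rho\rho/2}N_0(x^\delta)$ for a power series $N_0$ with $N_0(0)=1$.

Put $s=q^{\ip\rho\delta}$. If $\rho\in V^+$ then $s<1$, so there is a unique power series $N$ with $N(0)=1$ and $N(t)=N_0(t)N(st)$. On series supported in $Q_C$ we have $\bT x^\delta=s\,x^\delta\bT$. So $N(x^\delta)$ is an eigenvector of $\bT$, and $g(x)N(x^\delta)$ is an eigenvector of $B\gamma$. Hence $Ux^\rho=g(x)N(x^\delta)$, which is (4). \qed

\section{Further remarks}\label{further}

\subsection{The two exceptional systems}
The proofs also apply to the real roots of $gl(n|n)^{(1)}$, $n\geq2$, with a standard deformation of classical type. This set is not an AGRS, because the kernel of its form is a plane. Its deformed form does not descend to the quotients in types (C) and (A), so the two exceptions in Theorem \ref{thm1} do not arise by descent.

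The system $\tilde A(2,2)_0^{(1)}$ is good because two orthogonal isotropic roots of $psl(3|3)$ lie in a hexagon of isotropic roots, and the deformation makes this hexagon regular. Its finite part is a two-parameter configuration of $15$ lines in $\R^4$. It is not among the deformed root systems listed in \cite{SV1}.

\subsection{The undeformed limit}
Returning to the original form corresponds formally to $p=1$. Then $\Delta_\alpha=\oD_\alpha$ equals $1-t$, $(1-t)^{-1}$ or $1+t$, for an ordinary even, an isotropic or a doubled root. So $\Delta$ becomes the real part of the Weyl superdenominator, and $U=1$. Up to the factor of the imaginary roots, $\bU x^\lambda$ becomes the supercharacter of a Verma module. In this sense $\Psi$ deforms the Verma supercharacters, and Theorem \ref{thm2}(4) says that at $\lambda=\rho$ the series $U$ sums to the deformed denominator.

\subsection{On the hypotheses in Theorem \ref{thm2}}
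The condition $\rho\in V^+$ says that $\ip\alpha\alpha<2P$ for all simple roots. It can be met for every good system. Unless $cl(R)=C(m,n)$, one can choose the parameters so that it holds for all indivisible roots. If $cl(R)=C(m,n)$, take an alcove with no wall of class $\pm2e_i$.

When the numbers $\ip\alpha\beta$, $\alpha,\beta\in R$, are commensurable, there are many theta series. One may take the sum of all $W$-translates of
$$z^b\prod_{\beta\in R_C\ \mathrm{isotropic}}(1-p^{1/2}z^\beta)(1-p^{-1/2}z^\beta),$$
where $b$ is integral for all non-isotropic roots and $-\ip b\delta$ is large. For incommensurable parameters the operator that matters is $\bT$.

\subsection{Open questions}
We have not found a closed formula for the series $N$. We have also not studied the limit $y^\delta\to1$, where the coefficients $c_\mu$ may have poles. In type $A_n^{(1)}$ this limit is expected to give eigenfunctions of the elliptic Ruijsenaars operators (see \cite{Si}). It is natural to expect an elliptic difference system for each good AGRS.

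\begin{thebibliography}{HLNR}
\bibitem[Bo]{Bo} P. Bousseau, {\em Strong positivity for the skein algebras of the 4-punctured sphere and of the 1-punctured torus}, arXiv:2009.02266.
\bibitem[Ch]{Ch} O. Chalykh, {\em Macdonald polynomials and algebraic integrability}, Adv. Math. 166 (2002).
\bibitem[CE]{CE} O. Chalykh, P. Etingof, {\em Orthogonality relations and Cherednik identities for multivariable Baker-Akhiezer functions}, Adv. Math. 238 (2013).
\bibitem[C1]{C1} I. Cherednik, {\em Macdonald's evaluation conjectures and difference Fourier transform}, Invent. Math. 122 (1995).
\bibitem[C2]{C2} I. Cherednik, {\em Difference Macdonald-Mehta conjecture}, Int. Math. Res. Not. (1997).
\bibitem[DK]{DK} P. Di Francesco, R. Kedem, {\em The non-stationary $\widehat{\mathfrak{gl}}_N$ affine Laumon function and its difference equation}, arXiv:2611.17719.
\bibitem[EK]{EK} P. Etingof, A. Kirillov Jr., {\em On the affine analogue of Jack and Macdonald polynomials}, Duke Math. J. 78 (1995).
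\bibitem[FHV]{FHV} M. Feigin, M. Halln\"as, A. Veselov, {\em Baker-Akhiezer functions and generalised Macdonald-Mehta integrals}, arXiv:1210.5270.
\bibitem[FG]{FG} C. Frohman, R. Gelca, {\em Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[HLNR]{HLNR} M. Halln\"as, E. Langmann, M. Noumi, H. Rosengren, {\em From Kajihara's transformation formula to deformed Macdonald-Ruijsenaars and Noumi-Sano operators}, arXiv:2105.01936.
\bibitem[KLS]{KLS} R. Koekoek, P. Lesky, R. Swarttouw, {\em Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, {\em Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem[LNS]{LNS} E. Langmann, M. Noumi, J. Shiraishi, {\em Basic properties of non-stationary Ruijsenaars functions}, SIGMA 16 (2020).
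\bibitem[M1]{M1} I.G. Macdonald, {\em Affine root systems and Dedekind's $\eta$-function}, Invent. Math. 15 (1972).
\bibitem[M2]{M2} I.G. Macdonald, {\em Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.
\bibitem[NS]{NS} M. Noumi, J. Shiraishi, {\em A direct approach to the bispectral problem for the Ruijsenaars-Macdonald $q$-difference operators}, arXiv:1206.5364.
\bibitem[Se1]{Se1} V. Serganova, {\em On generalizations of root systems}, Comm. Algebra 24 (1996).
\bibitem[Se2]{Se2} V. Serganova, {\em Kac-Moody superalgebras and integrability}, Progr. Math. 288, Birkh\"auser, 2011.
\bibitem[SV1]{SV1} A. Sergeev, A. Veselov, {\em Deformed quantum Calogero-Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004).
\bibitem[SV2]{SV2} A. Sergeev, A. Veselov, {\em Deformed Macdonald-Ruijsenaars operators and super Macdonald polynomials}, Comm. Math. Phys. 288 (2009).
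\bibitem[Sk]{Sk} Sh. Shakirov, {\em Elliptic generalization of Cherednik-Macdonald-Mehta identities}, arXiv:2605.25908.
\bibitem[Sh]{Sh} A. Shaviv, {\em On the correspondence of affine generalized root systems and symmetrizable affine Kac-Moody superalgebras}, arXiv preprint, July 2015.
\bibitem[Si]{Si} J. Shiraishi, {\em Affine screening operators, affine Laumon spaces and conjectures concerning non-stationary Ruijsenaars functions}, J. Integrable Syst. 4 (2019).
\bibitem[St]{St} J. Stokman, {\em The $c$-function expansion of a basic hypergeometric function associated to root systems}, Ann. of Math. 179 (2014).
\end{thebibliography}

\end{document}
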